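\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wf}{\mathrm{wf}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\LSA}{\mathsf{LSA}}
\newcommand{\BT}{\mathsf{BT}}
\newcommand{\Seal}{\mathsf{Sealing}}
\newcommand{\LuB}{\textsf{LSA-over-uB}}

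\title{Large cardinals refute the Largest Suslin Axiom\\ over the universally Baire sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The principle $\LuB$ of Sargsyan and Trang says that, in every set generic extension, the universally Baire sets are the Suslin, co-Suslin sets of some model of the Largest Suslin Axiom. Their main theorem states that $\LuB$ is equiconsistent with Woodin's $\Seal$ over a base theory asserting a proper class of Woodin cardinals and a stationary class of measurable cardinals.

We show that $\LuB$ is inconsistent with this base theory. In fact, a proper class of inaccessible limits of Woodin cardinals refutes it. The equiconsistency therefore fails, unless $\Seal$ too is inconsistent with the base theory.

The main ingredient is a forcing theorem. Given a $\Sigma_2$-reflecting limit of Woodin cardinals, there is a semiproper extension in which every $A$ with $L(A,\bR)\vDash\AD^+$ is universally Baire. No fine structure is used.
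\end{abstract}

\tableofcontents

\section{Introduction}

A proper class of Woodin cardinals makes the theory of $L(A,\bR)$ immune to forcing for each universally Baire (uB) set $A$. Woodin's $\Seal$ asks for the same of $L(\Gamma^\infty,\bR)$, where $\Gamma^\infty$ is the collection of all uB sets. It says that in each set generic extension this model satisfies $\AD^+$ and has only uB sets of reals, and that it embeds elementarily into its counterpart in any further extension, with each uB set going to its canonical extension.

Sargsyan and Trang \cite{ST24} proposed a determinacy-theoretic companion of $\Seal$. The \emph{Largest Suslin Axiom}, $\LSA$, says that $\AD^+$ holds, that there is a largest Suslin cardinal $\kappa$, and that for no $\alpha<\kappa$ is there an ordinal definable map of $\wp(\alpha)$ onto $\kappa$.

\begin{definition}
A set $A\subseteq\bR$ is an \textbf{$\LSA$ witness} if $L(A,\bR)\vDash\LSA$ and the Suslin, co-Suslin sets of $L(A,\bR)$ are exactly the members of $\Gamma^\infty$. $\LuB$ is the statement that every set generic extension has an $\LSA$ witness.
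\end{definition}

Let $\BT$ be the base theory consisting of $\mathsf{ZFC}$, a proper class of Woodin cardinals, and a stationary class of measurable cardinals. The main theorem of \cite{ST24} states that $\BT+\Seal$ and $\BT+\LuB$ are equiconsistent. Our main theorem settles the status of the second theory, and its hypothesis involves no stationary class.

\begin{theorem}\label{main}
Suppose there is a proper class of inaccessible limits of Woodin cardinals. Then some semiproper extension has no $\LSA$ witness. In particular, $\LuB$ is false.
\end{theorem}

\begin{corollary}\label{incons}
$\BT+\LuB$ is inconsistent.
\end{corollary}

By Woodin's Sealing Theorem \cite[Theorem 3.4.17]{Lar}, $\BT+\Seal$ is consistent relative to $\BT$ and a supercompact cardinal. If these large cardinals are consistent, the equiconsistency in \cite{ST24} is therefore false.

Theorem \ref{main} rests on a result about all models of $\AD^+$. We adapt a term from \cite{ST24} to state it.

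\begin{definition}
An inaccessible cardinal $\delta$ \textbf{stabilizes uB} if, in every extension by a poset in $V_\delta$, each set of reals that is $\eta$-uB for all $\eta<\delta$ is uB.
\end{definition}

\begin{theorem}\label{forcing}
Suppose $\delta$ is an inaccessible limit of Woodin cardinals that stabilizes uB. Then the following hold in some semiproper extension.
\begin{enumerate}
\item For every set of ordinals $S$, either $\bR\cap L[S,x]$ is uncountable for some real $x$, or every set of reals with $\infty$-Borel code $S$ is uB.
\item If $L(A,\bR)\vDash\AD^+$, then $A$ and $A^\#$ are uB.
\end{enumerate}
\end{theorem}

\begin{remark}\label{reflecting}
\begin{enumerate}
\item If $\delta$ is inaccessible and $V_\delta\prec_{\Sigma_2}V$, then $\delta$ stabilizes uB. Indeed, posets in $V_\delta$ preserve this property of $\delta$, and ``$A$ is not uB'' is $\Sigma_2$. So the hypothesis of Theorem \ref{forcing} follows from $\BT$. It also follows from a supercompact cardinal, or from a strong cardinal together with a proper class of Woodin cardinals.
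\item Since $A^\#\notin L(A,\bR)$, each of these hypotheses also refutes the weaker principle $\LuB^-$ of \cite{ST24}, which only asks that $\Gamma^\infty\subseteq L(A,\bR)\vDash\LSA$.
\end{enumerate}
\end{remark}

We have not been able to refute $\LuB$ from a proper class of Woodin cardinals alone; see Question \ref{q:pcw}.

\medskip\noindent\textbf{Earlier work}\medskip

The closest result is in \cite{ST21}. There Sargsyan and Trang show that $\LuB$ fails in certain universes that have large cardinals and a universally Baire iteration strategy for themselves. Theorem \ref{main} needs no iterability, and it applies to the very models in which \cite{ST24} asserts $\LuB$.

In \cite{ST25} the same authors withdraw the claim of \cite{ST24} that Tower Sealing holds in those models. We know of no corresponding correction for $\LuB$. In recent preprints, Poveda \cite{Pov} derives Tower Sealing from a supercompact cardinal and a proper class of Woodin cardinals, and Koschat, M\"uller and Sargsyan \cite{KMS} use supercompactness to find cofinally many $\LSA$ pointclasses inside $\Gamma^\infty$. Our results concern models that go beyond $\Gamma^\infty$.

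\medskip\noindent\textbf{The conflict with the earlier upper bound}\medskip

The part of \cite{ST24} that we contradict is Section 3.2. There, determinacy in $L(\Sigma,\bR)$, for a short tree strategy $\Sigma$, is deduced from the assertion that a countable hull of the universe term captures $\Sigma$ throughout its iterations. We believe this is the faulty step. The generic interpretability available there says that the branches an iterate finds are correct. It does not say that the iterate finds the branches of all its short trees. Nothing we prove conflicts with the results of \cite{ST24} on $\Seal$ itself, and our proofs do not depend on that paper.

\medskip\noindent\textbf{The method}\medskip

Suppose that no uB function enumerates the reals of $L[S,x]$ uniformly in $x$. Genericity iterations, used as in Steel's \cite{St07}, then show that every countable hull has an extension with the same $\omega_1$ whose collapse is not closed under $a\mapsto L[S,a]$. So a semiproper poset adds an $\omega_1$-chain of such hulls. After we specialize a tree, each failure of closure produces a new real. Almost disjoint coding then puts $\aleph_1$ of these reals into a single $L[S,x]$, which is impossible if $S$ belongs to a model of $\AD$ containing all the reals. Corollary \ref{incons} needs only Sections \ref{sec:prelim}--\ref{sec:dichotomy}.

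\section{Homogeneous sets and genericity iterations}\label{sec:prelim}

We work in $\mathsf{ZFC}$, with $\bR=\omega^\omega$. A real $y$ codes a sequence of reals $((y)_n:n<\omega)$, and we say that $y$ \emph{lists} each $(y)_n$. If $z$ codes a continuous function, $z^{-1}[A]$ is the preimage of $A$ under it, and $\le_w$ is Wadge reducibility. For sets of ordinals $S$ and $a$, $L[S,a]$ is the least inner model containing both. $S$ is an \emph{$\infty$-Borel code} for $A$ if $A=\{y:L[S,y]\vDash\varphi[S,y]\}$ for some formula $\varphi$. $\AD^+$ includes the assertion that every set of reals has such a code.

A set $B$ is \emph{$\eta$-uB} if $B=p[T]$ for some pair of trees $T,U$ whose projections are complementary in all extensions by posets of size $<\eta$. In such an extension, $p[T]$ is the \emph{canonical extension} of $B$. For a homogeneity system $s$, let $\wf(s)$ be the set of reals $x$ whose tower $s_x$ is wellfounded. A set is \emph{$\eta$-homogeneous} if it is $\wf(s)$ for a system of $\eta$-complete measures.

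From now on $\delta$ is an inaccessible limit of Woodin cardinals. A \emph{small} extension is one by a poset in $V_\delta$. We write $\Hom$ for the collection of sets that are $\eta$-homogeneous for all $\eta<\delta$. The following facts are due to L\'evy, Martin, Solovay, Steel and Woodin; see \cite{St09} and \cite[Chapters 1 and 3]{Lar}. Note that $V_\delta$ has a proper class of Woodin cardinals.

\begin{theorem}\label{facts}
The following hold in $V$ and in all small extensions.
\begin{enumerate}
\item Every $\eta$-homogeneous set is $\eta$-uB, and a set is in $\Hom$ if and only if it is $\eta$-uB for all $\eta<\delta$. Hence all large enough $\eta<\delta$ are \textbf{stable}, meaning that every $\eta$-uB set is in $\Hom$. If there is a proper class of Woodin cardinals, the uB sets are the sets that are $\eta$-homogeneous for all $\eta$.
\item $\Hom$ is closed under finite joins and under definability with parameters over the structures $(HC,\in,B)$ for $B\in\Hom$. Every relation in $\Hom$ is uniformized by a function in $\Hom$.
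\item If $B\in\Hom$ and $B'$ is its canonical extension to a small extension $V'$, then $B'\in\Hom^{V'}$ and $(HC,\in,B)\prec(HC^{V'},\in,B')$.
\item If $B\in\Hom$, then $L(B,\bR)\vDash\AD$ and its sharp $B^\#$ is in $\Hom$. Taking sharps commutes with canonical extension to small extensions.
\item In an extension by a poset of size $<\eta$, the $\eta$-complete measures on tuples of ordinals are exactly the lifts of those of $V$, with which we identify them. If $s\in V$ is an $\eta$-complete system, the canonical extension of $\wf(s)$ is $\wf(s)$ as computed in the extension.
\end{enumerate}
\end{theorem}

The next theorem collects the tools of \cite{St07}. Clause 1 is Wind{\ss}us's theorem. Clause 2 combines Neeman's genericity iteration \cite{Nee} with the existence of wellfounded branches of length $\omega$ \cite{MS}. Clause 3 is the usual absoluteness argument in the last model of the copied tree.

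\begin{theorem}\label{genit}
Suppose $\eta<\lambda<\theta$, where $\lambda$ is Woodin and $\theta$ is inaccessible. Let $\pi:M\to V_\theta$ be elementary, with $M$ countable and transitive and $\pi(\bar\eta,\bar\lambda)=(\eta,\lambda)$. Let $\I$ be the set of $2^\omega$-closed iteration trees $\T$ on $M$ of length $\omega+1$, with critical points above $\bar\eta$, whose copy $\pi\T$ has a wellfounded last model. For $\T\in\I$, write $i:M\to M'$ for its main branch embedding. Then:
\begin{enumerate}
\item $\I$, coded as a set of reals, is $\eta$-homogeneous.
\item For every real $x$ there are $\T\in\I$ and an $M'$-generic $g\subseteq\Coll(\omega,i(\bar\lambda))$ with $x\in M'[g]$.
\item For every $\T\in\I$ there is an elementary $\sigma:M'\to V_\theta$ with $\sigma\circ i=\pi$.
\end{enumerate}
\end{theorem}

\section{Special chains and coding}

In this section $\lambda$ is an uncountable cardinal, $\theta>\lambda$ is inaccessible, $H=(H_{\lambda^+})^V$, and $\N\in V$ is a set of countable elementary substructures of $H$.

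\begin{definition}
$\N$ is \textbf{spanning} if for club many countable $X\prec V_\theta$ there is a countable $X'\prec V_\theta$ such that $X\subseteq X'$, $X'\cap\omega_1=X\cap\omega_1$ and $X'\cap H\in\N$.
\end{definition}

\begin{definition}\label{special}
In an extension of $V$ with the same $\omega_1$, a \textbf{special chain through $\N$} is a triple $(\vec X,k,e)$ with the following properties.
\begin{enumerate}
\item $\vec X=(X_\beta:\beta<\omega_1)$ is a continuous $\in$-chain of members of $\N$ with union $H$.
\item $k:\A\to\omega$ and $e:\A\to\wp(\lambda)^V$, where $\A=\{(\beta,t):\beta<\omega_1,\ t\in H,\ t\subseteq X_\beta\cap\lambda\}$.
\item If $(\gamma,u)\in\A$, $\beta<\gamma$, $t=u\cap X_\beta$ and $k(\beta,t)=k(\gamma,u)$, then $u=e(\beta,t)\cap X_\gamma$.
\end{enumerate}
\end{definition}

The next lemma combines three known devices: shooting a chain through a spanning set \cite{FJZ}, Mitchell's use of a Cohen real to prevent new branches \cite{Mit}, and Baumgartner's specialization of trees with few branches \cite{Bau}. The last two are combined in a similar way to obtain indestructible guessing models in \cite{CK}.

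\begin{lemma}\label{chain}
If $\N$ is spanning, then some semiproper poset in $V_\theta$ adds a special chain through $\N$.
\end{lemma}

\begin{proof}
Let $c$ be a Cohen real over $V$. In $V[c]$, let $\bS$ be the poset of continuous $\in$-chains $(X_\beta:\beta\le\gamma)$ of members of $\N$, where $\gamma<\omega_1$, ordered by end-extension. The models are in $V$, but the sequence need not be. Since $\N$ is cofinal in $([H]^\omega)^V$, each element of $H$ belongs to the last model of densely many conditions.

Suppose $X'\in V$ is countable, $\N\in X'\prec V_\theta$ and $X'\cap H\in\N$. Then $X'[c]\prec V_\theta[c]$ and $X'[c]\cap V=X'$. So the following holds in $V[c]$.

\medskip\noindent
$(*)$ If $(p_n:n<\omega)$ is a descending sequence in $\bS\cap X'[c]$ that meets every dense open set in $X'[c]$, then $\bigcup_np_n$ followed by $X'\cap H$ is a condition.
\medskip

Thus every condition of the two-step iteration that lies in $X'$ has an $X'$-generic extension. If $X\subseteq X'$ and $X\cap\omega_1=X'\cap\omega_1$, this extension is $X$-semigeneric. Hence the two-step iteration is semiproper. The generic chain $\vec X$ has union $H$, so its length is $\omega_1$.

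\medskip
\textit{Claim.} If $y\subseteq\lambda$ is in $V[c][\vec X]$ and $y\cap X_\beta\in V$ for all $\beta$, then $y\in V$.
\medskip

We first show that $y\in V[c]$. Work in $V[c]$, and suppose $p$ forces that $\dot y\notin V[c]$ and that every $\dot y\cap X_\beta$ is in $V$. Take $X'$ as above with $p,\dot y\in X'[c]$, and list the dense open sets in $X'[c]$ as $(D_n:n<\omega)$. Build conditions $p_s\le p$ in $X'[c]$ for $s\in2^{<\omega}$, decreasing along branches, so that $p_s\in D_{|s|}$ and so that $p_{s0}$ and $p_{s1}$ decide ``$\xi\in\dot y$'' differently for some $\xi\in X'\cap\lambda$. By $(*)$, the conditions along any $r\in2^\omega$ have a lower bound whose last model is $X'\cap H$. This bound forces $\dot y\cap X'$ to be a particular set $y_r$, and so $y_r\in V$. The map $r\mapsto y_r$ is continuous and injective. As $X'$ is countable in $V$, we obtain a perfect tree $P\subseteq2^{<\omega}$ in $V[c]$ all of whose branches are in $V$.

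There is no such tree. For a Cohen condition $q$, let $P_q=\{s:q\Vdash s\in\dot P\}\in V$. Every branch of $P$ that lies in $V$ is a branch of $P_q$ for some $q\subseteq c$. So one such $P_q$ has uncountably many branches. It then has a perfect subtree in $V$, and hence a branch in $V[c]\setminus V$. But $P_q\subseteq P$.

Now let $\dot y$ be a Cohen name for $y$. In $V$, choose a countable $d\subseteq\lambda$ such that any Cohen condition that decides $\dot y\cap d$ decides all of $\dot y$. Since $d$ is contained in some $X_\beta$, we have $y\cap d\in V$. So some $q\subseteq c$ decides $\dot y\cap d$, and $y\in V$. This proves the claim.

\medskip
Make $\A$ into a tree by setting $(\beta,t)\le(\gamma,u)$ if $\beta\le\gamma$ and $t=u\cap X_\beta$. Enumerate $\wp(\lambda)^V$ without repetition as $(y_\xi:\xi<\omega_1)$. By the claim, the uncountable branches of $\A$ are exactly the sets $b_\xi=\{(\beta,y_\xi\cap X_\beta):\beta<\omega_1\}$. The sets $b'_\xi=b_\xi\setminus\bigcup_{\zeta<\xi}b_\zeta$ are nonempty final segments of these branches, and they partition $\A$.

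Let $m_\xi$ be the least node of $b'_\xi$. The tree $\{m_\xi:\xi<\omega_1\}$ has no uncountable chain, because it meets $b_\xi$ only at or below $m_\xi$. By \cite{BMR}, a ccc poset adds a map $k_0$ from this tree into $\omega$ that is injective on chains. For $v\in b'_\xi$, set $k(v)=k_0(m_\xi)$ and $e(v)=y_\xi$.

Suppose $v<w$ and $k(v)=k(w)$, where $v\in b'_\zeta$ and $w\in b'_\xi$. Both $m_\zeta$ and $m_\xi$ are $\le w$, so they are comparable, and hence $\zeta=\xi$. This gives clause 3. The three-step iteration is semiproper and belongs to $V_\theta$.
\end{proof}

Let $\mathsf{BE}$ be the statement that every function from a set of $\aleph_1$ reals into $2^\omega$ extends to a Borel function. Each instance can be forced by the almost disjoint coding poset of Jensen and Solovay \cite{JS}, which is ccc.

\begin{lemma}\label{coding}
Let $W$ be a generic extension of $V$ with the same $\omega_1$ that satisfies $\mathsf{BE}$ and contains a special chain through $\N$. Let $S\in W$ be a set of ordinals. Suppose that for each $X\in\N$, if $N$ is the transitive collapse of $X$ and $\bar\lambda$ is the image of $\lambda$, then there are $a,b\subseteq\bar\lambda$ such that
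\[
a\in N,\qquad b\in V\cap L[S,a],\qquad b\notin N.
\]
Then in $W$ there is a real $x$ such that $\bR\cap L[S,x]$ is uncountable.
\end{lemma}

\begin{proof}
Work in $W$ and suppose not. Let $(\vec X,k,e)$ be the special chain, and let $Z\subseteq\omega_1$ code the transitive closure of $\{(H,\vec X,k,e)\}$. For $\nu<\omega_1$ set $K_\nu=L[S,Z\cap\nu]$. Each $K_\nu$ has countably many reals, since $Z\cap\nu$ is coded by a real. Call $\nu$ \emph{active} if $K_\nu$ has a real that lies in no $K_\beta$ with $\beta<\nu$.

\medskip
\textit{Claim.} Club many $\nu$ are active.
\medskip

Let $\chi$ be large and regular. Let $Y\prec H_\chi$ be countable, containing $Z$ and $(\bR\cap K_\beta:\beta<\omega_1)$, and let $\nu=Y\cap\omega_1$. Suppose $\nu$ is not active. Then $\bR\cap K_\nu\subseteq Y$.

We have $Y\cap H=X_\nu$. So the transitive collapse of $Y$ sends $(H,\vec X,k,e)$ to a tuple $(N,(\bar X_\beta:\beta<\nu),\bar k,\bar e)$, where $N$ is the collapse of $X_\nu$. This tuple is coded by $Z\cap\nu$, and so it belongs to $K_\nu$. Every $\beta<\nu$ is countable in $N$, and no real in $Y$ codes $\nu$. Hence $\nu=\omega_1^{K_\nu}$.

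Take $a,b$ for $X_\nu$ as in the hypothesis. Then $b\in K_\nu\cap V$. Fix $\beta<\nu$ and an enumeration $\varepsilon:\omega\to\bar X_\beta$ in $N$. Since $N\in K_\nu\cap V$, the set $\varepsilon^{-1}[b]\subseteq\omega$ is in $K_\nu\cap V$. It is therefore in $Y\cap H$, and so in $N$. Thus $b\cap\bar X_\beta\in N$.

It follows that $\beta\mapsto\bar k(\beta,b\cap\bar X_\beta)$ is a function from $\nu$ to $\omega$ in $K_\nu$. It is constant on an unbounded set $J\subseteq\nu$. Let $\beta=\min J$ and $y=\bar e(\beta,b\cap\bar X_\beta)\in N$. By clause 3 of Definition \ref{special} and the elementarity of $Y$, we have $b\cap\bar X_\gamma=y\cap\bar X_\gamma$ for all $\gamma\in J$ above $\beta$. Hence $b=y\in N$. This contradiction proves the claim.

\medskip
Let $(\nu_\xi:\xi<\omega_1)$ be the increasing enumeration of a club of active ordinals. For active $\nu$, let $r_\nu$ be the first real, in the canonical wellorder of $K_\nu$, that lies in no earlier $K_\beta$. These reals are distinct. By $\mathsf{BE}$ there is a Borel function $F$ such that $F(r_{\nu_\xi})$ codes $(\nu_{\xi+1},Z\cap\nu_{\xi+1})$ for all $\xi$. Let $x$ code $F$ and $(\nu_0,Z\cap\nu_0)$.

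The real $r_\nu$ is computed from $S$ and $(\nu,Z\cap\nu)$ in an absolute way. So $L[S,x]$ recovers the sequence $((\nu_\xi,Z\cap\nu_\xi):\xi<\omega_1)$ by recursion, applying $F$ at successor steps and taking unions at limits. It therefore contains every $r_{\nu_\xi}$, a contradiction.
\end{proof}

\section{A dichotomy for the models $L[S,x]$}\label{sec:dichotomy}

\subsection{The iteration}

We define a revised countable support iteration $(\bP_\alpha:\alpha\le\delta)$. For $G\subseteq\bP_\delta$ generic, write $W_\alpha=V[G\restriction\alpha]$ and $W=W_\delta$.

In $W_\alpha$, let $(\eta,\lambda,\theta)$ be the least triple such that $|\bP_\alpha|^V<\eta<\lambda<\theta<\delta$, $\eta$ is stable, $\lambda$ is Woodin and $\theta$ is inaccessible. At stage $\alpha$ we force with the lottery sum of all semiproper posets in $V_\theta^{W_\alpha}$, and then with $\Coll(\omega_1,\theta)$. Thus the generic first selects one of these posets and then forces with it.

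By Shelah's theorems \cite[Chapter X]{She}, $\bP_\delta$ is semiproper and $\delta$-cc, and $\delta=\omega_2^W$. Moreover, $\bigcup_{\beta<\alpha}\bP_\beta$ is dense in $\bP_\alpha$ if $\alpha=\delta$ or $\mathrm{cf}(\alpha)=\omega_1$. In particular, every element of $H_{\omega_2}^W$ lies in some $W_\alpha$ with $\alpha<\delta$. A condition in $\bP_\alpha$ can be extended to select any given summand at stage $\alpha$. So $W\vDash\mathsf{BE}$, by genericity.

For $B\in\Hom^{W_\beta}$, let $B^*$ be the union of the canonical extensions of $B$ to the models $W_\alpha$ with $\beta\le\alpha<\delta$. Let $\Hom^*$ be the collection of all these sets. If $f$ is a total function on the reals, then so is $f^*$, by Theorem \ref{facts}(3). If $\delta$ stabilizes uB, then $\Hom^*\subseteq(\Gamma^\infty)^W$.

\begin{lemma}\label{early}
Suppose $\alpha=\delta$, or $\alpha<\delta$ and $\mathrm{cf}(\alpha)=\omega_1$. Then every $\omega$-sequence of elements of $V$ in $W_\alpha$ lies in some $W_\beta$ with $\beta<\alpha$. If $\alpha<\delta$, every set in $\Hom^{W_\alpha}$ is the canonical extension of a set in $\Hom^{W_\beta}$ for some $\beta<\alpha$.
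\end{lemma}

\begin{proof}
Each value of the sequence is decided by a condition in $G$ whose support is bounded in $\alpha$. As $\alpha$ has uncountable cofinality in $W_\alpha$, these conditions all lie in one $\bP_\beta$, and $W_\beta$ can compute the sequence.

For the second assertion, take $\rho<\delta$ above $|\bP_\alpha|$ and stable in every $W_\beta$ with $\beta\le\alpha$. The given set is $\wf(s)$ for a $\rho$-complete system $s$, which we regard as a countable sequence of measures of $V$. Then $s\in W_\beta$ for some $\beta<\alpha$, and Theorem \ref{facts}(5) applies.
\end{proof}

\subsection{The dichotomy}

\begin{theorem}\label{dichotomy}
In $W$, let $S$ be a set of ordinals such that $\bR\cap L[S,x]$ is countable for every real $x$. Then there is $f:\bR\to\bR$ in $\Hom^*$ such that, for every $x$, $f(x)$ lists all the reals of $L[S,x]$.
\end{theorem}

\begin{proof}
Suppose that $p$, a condition with bounded support, forces that $\dot S$ is a counterexample. Let $G$ be any generic containing $p$.

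For $\beta<\delta$, let $E_\beta$ be the set of pairs $(a,b)$ of bounded subsets of $\omega_1$ such that $a\in W_\beta$ and $b\in L[S,a]$. For each such $a$ and each $\gamma<\omega_1$, the set $\wp(\gamma)\cap L[S,a]$ is countable, as we see by coding $a$ and $\gamma$ into a real. So $E_\beta\in H_{\omega_2}^W$. Also, for each total function $f\in\Hom^{W_\beta}$ there are reals $x$ and $u\in L[S,x]$ such that $f^*(x)$ does not list $u$. Call $(x,u)$ a \emph{failure} of $f$. There are fewer than $\delta$ such functions $f$.

By the $\delta$-cc, we can choose in $V$, for each $\beta$, an ordinal $\beta'<\delta$ and a $\bP_{\beta'}$-name $\dot E_\beta$ such that $p$ forces the following: $\dot E_\beta$ names $E_\beta$, and each total $f\in\Hom^{W_\beta}$ has a failure in $W_{\beta'}$. Fix $\alpha<\delta$ of cofinality $\omega_1$, closed under $\beta\mapsto\beta'$, with $p\in\bP_\alpha$. Then $E=\bigcup_{\beta<\alpha}E_\beta$ belongs to $W_\alpha$, and has a $\bP_\alpha$-name that does not depend on $G$. Lemma \ref{early} gives:

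\medskip\noindent
(a) For bounded $a,b\subseteq\omega_1$ with $a\in W_\alpha$, we have $b\in L[S,a]$ if and only if $(a,b)\in E$. In that case $b\in W_\alpha$.

\smallskip\noindent
(b) Every total function in $\Hom^{W_\alpha}$ has a failure in $W_\alpha$.
\medskip

Work in $W_\alpha$, and let $(\eta,\lambda,\theta)$ be the triple used at stage $\alpha$. Let $\N$ be the set of countable $X\prec H_{\lambda^+}$ whose collapse $(N,\bar\lambda)$ has the following property: there is $(a,b)\in E$ with $a,b\subseteq\bar\lambda$, $a\in N$ and $b\notin N$.

\medskip
\textit{Claim.} $\N$ is spanning in $W_\alpha$.
\medskip

Let $X\prec V_\theta^{W_\alpha}$ be countable with $\eta,\lambda\in X$. Let $\pi$ be the inverse of its transitive collapse, and let $\I$ be as in Theorem \ref{genit}. Since $\eta$ is stable, $\I\in\Hom$. Let $R(x,y)$ hold if there are $\T\in\I$, with embedding $i:M\to M'$, and an $M'$-generic $g\subseteq\Coll(\omega,i(\bar\lambda))$ such that $x\in M'[g]$ and $y$ lists all the reals of $M'[g]$. Then $R\in\Hom$, and every real is in the domain of $R$. Let $f\in\Hom$ uniformize $R$.

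By (b), $f$ has a failure $(x,u)\in W_\alpha$. Let $\T,i,M',g$ witness $R(x,f(x))$, so that $x\in M'[g]$ and $u\notin M'[g]$. Let $\sigma$ be as in Theorem \ref{genit}(3), and let $X'$ be its range. Then $X\subseteq X'\prec V_\theta^{W_\alpha}$ and $X'\cap\omega_1=\omega_1^{M'}=\omega_1^M=X\cap\omega_1$.

Set $\lambda'=i(\bar\lambda)$, and let $a\subseteq\lambda'$ in $M'$ code a nice name for $x$. Suppose that $\wp(\lambda')\cap L[S,a]\subseteq M'$. Then $g$ is generic over $L[S,a]$, and $u\in L[S,x]\subseteq L[S,a][g]$. A nice name for $u$ in $L[S,a]$ is coded by a subset of $\lambda'$, so it lies in $M'$. This gives $u\in M'[g]$, which is false.

So there is $b\subseteq\lambda'$ in $L[S,a]\setminus M'$. By (a), $(a,b)\in E$. The collapse of $X'\cap H_{\lambda^+}$ is $(H_{(\lambda')^+})^{M'}$, so $X'\cap H_{\lambda^+}\in\N$. This proves the claim.

\medskip
Since $G$ was arbitrary, $p$ forces the claim in $\bP_\alpha$. We may therefore extend $p$ to select, at stage $\alpha$, the poset that Lemma \ref{chain} provides for $\N$. Let $G$ contain this extension. By (a), Lemma \ref{coding} applies with $W_\alpha$ as the ground model. So some $L[S,x]$ has uncountably many reals in $W$, contrary to the choice of $p$.
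\end{proof}

\begin{corollary}\label{stablecase}
If $\delta$ stabilizes uB, then $W$ has no $\LSA$ witness.
\end{corollary}

\begin{proof}
Suppose $A$ is one. Take $A_0\in L(A,\bR)$ that is not Suslin, co-Suslin there. By Wadge's lemma, every uB set is a continuous preimage of $A_0$. Let $S\in L(A,\bR)$ be an $\infty$-Borel code for $A_0$. By $\AD$, each $L[S,x]$ has countably many reals.

Let $f$ be as in Theorem \ref{dichotomy}. The set $B=\{(x,n):(f(x))_n(n)=0\}$ is in $\Hom^*$, so it is uB. Hence $B=z^{-1}[A_0]$ for some real $z$. The characteristic function of $\{n:(z,n)\in B\}$ is then in $L[S,z]$. But for every $n$ it differs from $(f(z))_n$ at $n$, so $f(z)$ does not list it.
\end{proof}

Together with Remark \ref{reflecting}(1), this proves Corollary \ref{incons}.

\section{From universally Baire bounds to universally Baire sets}

We now prove Theorem \ref{forcing}. We use two results of Woodin; see \cite{St09} and \cite[Chapter 3]{Lar}. The first is the Tree Production Lemma. The second is the construction behind the generic absoluteness of the theory of $L(\bR)$.

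\begin{theorem}\label{tower}
\begin{enumerate}
\item Let $\varphi$ be a formula and $a$ a parameter. Suppose that, for reals $y$, $\varphi(y,a)$ is absolute between any small extensions $V_0\subseteq V_1$ with $y\in V_0$. Suppose also that whenever $i:V\to N\subseteq V[K]$ comes from the countable stationary tower at a Woodin cardinal below $\delta$, and $y\in\bR^{V[K]}$, we have $N\vDash\varphi(y,i(a))$ if and only if $V[K]\vDash\varphi(y,a)$. Then $\{y:\varphi(y,a)\}\in\Hom$.
\item If $V_0\subseteq V_1$ are small extensions, then in a further small extension there are definable elementary embeddings $i_0:V_0\to N_0$ and $i_1:V_1\to N_1$ into transitive classes with $\bR^{N_0}=\bR^{N_1}$.
\end{enumerate}
\end{theorem}

Let $\dot x$ be the $\Coll(\omega,\bR)$-name for the real that codes the generic enumeration of the ground model reals.

\begin{lemma}\label{quantifier}
Suppose $B\subseteq\bR^2$ is in $\Hom$. Let $A$ be the set of $y$ such that $\Coll(\omega,\bR)$ forces $(y,\dot x)$ into the canonical extension of $B$. Then $A\in\Hom$.
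\end{lemma}

\begin{proof}
Fix trees $T,U$ with $p[T]=B$ whose projections are complementary in all small extensions. Let $\varphi(y,T)$ say that $\Coll(\omega,\bR)$ forces $(y,\dot x)\in p[T]$.

Suppose $V'\subseteq V''$ are small extensions and $i:V'\to N$ is an elementary embedding into a transitive class, definable in $V''$. In any small extension of $V''$ we have $p[T]\subseteq p[i(T)]$ and $p[U]\subseteq p[i(U)]$. The sets $p[i(T)]$ and $p[i(U)]$ are disjoint, by the absoluteness of wellfoundedness. So $p[T]=p[i(T)]$ there. Every condition in $\Coll(\omega,\bR^N)$ lies in a $V''$-generic filter, which is also $N$-generic. Hence for $y\in\bR^N$,
\[
N\vDash\varphi(y,i(T))\iff V''\vDash\text{``}\Coll(\omega,\bR^N)\text{ forces }(y,\dot x)\in p[T]\text{''}.
\]
The right side depends on $N$ only through $\bR^N$. A stationary tower ultrapower has the same reals as $V[K]$, so the second hypothesis of Theorem \ref{tower}(1) holds. The first hypothesis follows by applying the equivalence to the two embeddings of Theorem \ref{tower}(2).
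\end{proof}

\begin{lemma}\label{bounded}
Suppose $A\subseteq\bR$, $f\in\Hom$, and for every real $x$, $f(x)$ lists the characteristic function of $\{m:(x)_m\in A\}$. Then $A\in\Hom$.
\end{lemma}

\begin{proof}
Let $M$ be the collapse of a countable elementary substructure of a large $H_\chi$ that contains $A$ and trees for $f$. Let $x$ code an $M$-generic enumeration of $\bR\cap M$. For some $n$,
\[
\forall m\ \big((x)_m\in A\iff(f(x))_n(m)=1\big).
\]
The model $M[x]$ computes $f$ correctly and contains $A\cap M$. So some condition $q$ forces this statement over $M$, and by elementarity $q$ forces it over $V$.

Let $B$ be the set of $(y,x)$ such that, if the sequence coded by $x$ extends $q$, then $(x)_m=y$ and $(f(x))_n(m)=1$ for some $m$. Then $B\in\Hom$, and $A$ is obtained from $B$ as in Lemma \ref{quantifier}.
\end{proof}

\begin{theorem}\label{allhom}
In $W$, suppose that $A$ has $\infty$-Borel code $S$ and that $\bR\cap L[S,x]$ is countable for every real $x$. Then $A\in\Hom^*$. In particular, this holds whenever $L(A,\bR)\vDash\AD^+$.
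\end{theorem}

\begin{proof}
Let $f$ be as in Theorem \ref{dichotomy}. For every $x$, the set $\{m:(x)_m\in A\}$ is in $L[S,x]$, so $f(x)$ lists its characteristic function. By the closure argument in the proof of Theorem \ref{dichotomy}, there is $\alpha<\delta$ of cofinality $\omega_1$ such that:
\begin{itemize}
\item $f\cap W_\alpha\in\Hom^{W_\alpha}$ and $A\cap W_\alpha\in W_\alpha$;
\item if $\beta<\alpha$, $B\in\Hom^{W_\beta}$ and $B^*\ne A$, then $B^*$ and $A$ differ on a real of $W_\alpha$.
\end{itemize}
By Lemma \ref{bounded} in $W_\alpha$, we have $A\cap W_\alpha\in\Hom^{W_\alpha}$. By Lemma \ref{early}, this set is $B^*\cap W_\alpha$ for some $B\in\Hom^{W_\beta}$ with $\beta<\alpha$. Hence $A=B^*$.
\end{proof}

\begin{remark}\label{sharps}
Suppose $A=B^*$ with $B\in\Hom^{W_\beta}$. By Theorem \ref{facts}(4), the models $L(A\cap W_\alpha,\bR^{W_\alpha})$ for $\beta\le\alpha<\delta$ form a directed system of elementary embeddings. Its limit is wellfounded, because $\delta$ has uncountable cofinality in $W$, and so the limit is $L(A,\bR^W)$. Thus $A^\#=(B^\#)^*\in\Hom^*$.
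\end{remark}

If $\delta$ stabilizes uB then $\Hom^*\subseteq(\Gamma^\infty)^W$. So Theorem \ref{allhom} and Remark \ref{sharps} prove Theorem \ref{forcing}.

\section{Putting it all together}

It remains to remove the assumption that $\delta$ stabilizes uB. In this section we assume a proper class of Woodin cardinals. We will show that if $\delta$ does not stabilize uB, then after a preliminary collapse no later uB set can Wadge bound the uB sets of $V$. An $\LSA$ witness would provide such a bound.

\subsection{Realizing generic homogeneity systems}

Moving a homogeneity system along a realization map is an idea we take from \cite{St07}; see also \cite{MuS}.

\begin{lemma}\label{realize}
Suppose $\gamma<\lambda<\rho$, where $\lambda<\delta$ is Woodin, and $Y$ is a set of at most $\gamma$ many $\rho$-complete measures. Let $\theta$ be a large inaccessible, and let $\pi:M\to V_\theta$ be elementary, with $M$ countable and transitive and $\gamma,\lambda,\rho,\delta,Y$ in the range. Write bars for preimages. Let $h\subseteq\Coll(\omega,\bar\gamma)$ be $M$-generic, and let $s\in M[h]$ be a homogeneity system with values in $\bar Y$.

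Then for every real $z$ there are an elementary $i:M[h]\to M'[h]$ and an $M'$-generic $g\subseteq\Coll(\omega,i(\bar\lambda))$ such that $h,z\in M'[g]$ and:
\begin{enumerate}
\item $\wf(i(s))^{M'[g]}=\wf(\pi\circ s)\cap M'[g]$;
\item for each $B\in\Hom$ in the range of $\pi$, the canonical extension of $i(\bar B)$ to $M'[g]$ is $B\cap M'[g]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem \ref{genit}, with $\eta=\gamma$, to a real coding $h$ and $z$. This gives $i$, $M'$, $g$ and $\sigma$. Since the critical point of $i$ is above $\bar\gamma$, $h$ is $M'$-generic and $i$ extends to $M[h]$. We have $\sigma\circ i(s)=\pi\circ s$.

For each illfounded tower from $Y$, choose measure one sets that have no thread. For $\mu\in Y$, let $D_\mu\in\mu$ be the intersection of the sets chosen for $\mu$; there are fewer than $\rho$ of them. Let $T$ be the tree of attempts to build a tower from $Y$ together with a thread through the sets $D_\mu$. Let $U$ be the Martin--Solovay tree of attempts to build a tower from $Y$ together with a witness to its illfoundedness. Their projections are disjoint in $V$, and so in all extensions. It follows that $T$ and $U$ project to the wellfounded and the illfounded towers, respectively, in every extension by a poset of size $<\rho$.

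We may take $T$ and $U$ in the range of $\pi$. For a real $x\in M'[g]$, the tower $i(s)_x$ lies in the projection of $i(\bar T)$ or of $i(\bar U)$, according to whether $M'[g]$ regards it as wellfounded. Applying $\sigma$ to a branch puts $(\pi\circ s)_x$ in $p[T]$ or in $p[U]$, respectively. This proves clause 1. Clause 2 is proved in the same way, using trees for $B$ and its complement.
\end{proof}

\begin{lemma}\label{down}
If $C\in\Hom$ and its canonical extension is uB in some small extension, then $C$ is uB.
\end{lemma}

\begin{proof}
For some $\gamma<\delta$, $\Coll(\omega,\gamma)$ forces that the canonical extension of $C$ is uB. Fix a Woodin $\lambda\in(\gamma,\delta)$ and any $\rho>\delta$. Let $\dot s$ name a $\rho$-complete homogeneity system for that extension. Its values lie in a set $Y\in V$ of size at most $\gamma$.

Take $\pi$ and $h$ as in Lemma \ref{realize}, with $C$ and $\dot s$ in the range of $\pi$, and let $s\in M[h]$ interpret the preimage of $\dot s$. Given a real $z$, take $i$ and $g$ as in that lemma. In $M'[g]$, the set $\wf(i(s))$ is the canonical extension of $i(\bar C)$. So $z\in\wf(\pi\circ s)$ if and only if $z\in C$. Thus $C$ is $\rho$-homogeneous, and $\rho$ was arbitrary.
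\end{proof}

\begin{lemma}\label{transfer}
Let $\gamma<\delta$. Let $V'$ be a small extension in which every countable subset of $\gamma$ is contained in a countable set of $V$. Suppose $B\in\Hom^{V'}$ is Wadge above the canonical extension of every set in $\Hom^V$. If $h\subseteq\Coll(\omega,\gamma)$ is $V'$-generic and $C\in\Hom^{V[h]}$, then $C\le_wB$ holds of the canonical extensions to $V'[h]$.
\end{lemma}

\begin{proof}
Take $\lambda<\rho<\delta$, where $\lambda$ is a Woodin cardinal above $\gamma$ and above the size of the poset giving $V'$, and $\rho$ is stable in $V$. In $V$, let $\dot s$ name a $\rho$-complete system for $C$, with values in a set $Y$ of size at most $\gamma$. We may assume that $\wf(\dot s)\in\Hom$ is forced outright.

Work in $V'$. Take $\pi$ as in Lemma \ref{realize}, with $B$ and $\dot s$ in its range. Let $\bar h\subseteq\Coll(\omega,\bar\gamma)$ be any $M$-generic filter, and let $s\in M[\bar h]$ be the resulting system. The range of $\pi\circ s$ is contained in a countable $Y_0\subseteq Y$ of $V$. The trees in the proof of Lemma \ref{realize} show that the wellfounded towers from $Y_0$ are coded by a $\rho$-uB set $D$ of $V$. So $D\in\Hom^V$. The set $\wf(\pi\circ s)$ is a continuous preimage of the canonical extension of $D$. Hence $\wf(\pi\circ s)=z^{-1}[B]$ for some real $z$.

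Apply Lemma \ref{realize} to $z$. In $M'[g]$, $z$ reduces $\wf(i(s))$ to the canonical extension of $i(\bar B)$. By Theorem \ref{facts}(3), there is such a reduction in $M'[\bar h]$. By elementarity, $M[\bar h]$ has a reduction of $\wf(s)$ to the canonical extension of $\bar B$. As $\bar h$ was arbitrary, this is forced over $M$. The lemma follows from the elementarity of $\pi$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

We need three more known results.

\begin{theorem}\label{known}
\begin{enumerate}
\item (Shelah \cite{She}) If $\lambda$ is Woodin, then a semiproper poset of size $\lambda$ makes the nonstationary ideal on $\omega_1$ saturated.
\item (Woodin \cite[Section 3.1]{Woo}) Suppose this ideal is saturated and there is a measurable cardinal. Suppose $M=L(A,\bR)\vDash\AD$ and every set of reals in $M$ is weakly homogeneously Suslin. Then every bounded subset of $\Theta^M$ of size at most $\omega_1$ is contained in a set of $M$ that has size $\omega_1$ in $M$.
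\item (See \cite[Section 3]{Jac}) Under $\AD+\mathsf{DC}$, if $\kappa$ is the largest Suslin cardinal, then $\omega_1<\kappa<\Theta$, $\kappa$ is regular, and the Suslin, co-Suslin sets are the sets of Wadge rank $<\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Choose an inaccessible limit of Woodin cardinals $\delta$ so large that $\Hom=\Gamma^\infty$ in $V$. By Corollary \ref{stablecase}, we may assume that $\delta$ does not stabilize uB. So some small extension has a set in $\Hom$ that is not uB. By Lemma \ref{down}, this persists to further small extensions. Hence there is an uncountable $\gamma<\delta$ such that
\begin{equation}\label{fake}
\Coll(\omega,\gamma)\text{ forces }\Hom\not\subseteq\Gamma^\infty.
\end{equation}
Force with $\Coll(\omega_1,\gamma)$, and over this extension construct the models $W_\alpha$ and $W$ of Section \ref{sec:dichotomy}. Then $W$ is a semiproper extension of $V$. Each countable subset of $\gamma$ in $W$ is contained in the range of a proper initial segment of the generic surjection, and so in a countable set of $V$.

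Suppose that $W$ has an $\LSA$ witness $A$. By joining $A$ with another set of $L(A,\bR)$, we may assume that every uB set is a continuous preimage of $A$. By Theorem \ref{allhom}, $A\in\Hom^*$.

\medskip
\textit{Claim.} Some $W_\beta$ with $\beta<\delta$ has a uB set $B$ that is Wadge above the canonical extension of every set in $\Hom^V$.
\medskip

Each $D\in\Hom^V$ is uB, so its canonical extension to $W$ is $z_D^{-1}[A]$ for some real $z_D$. Choose $\alpha$ so large that $A$ is the extension of a set in $\Hom^{W_\alpha}$, and that $(z_D:D\in\Hom^V)$ lies in $W_\alpha$ and has size at most $\omega_1$ there. By genericity, we may also assume that the poset selected at stage $\alpha$ makes the nonstationary ideal saturated. Let $V'$ be the extension of $W_\alpha$ by this poset. Set $A'=A\cap V'$ and $M=L(A',\bR^{V'})$.

By Theorem \ref{facts}(4) and Remark \ref{sharps}, $(M,A')$ and $(L(A,\bR^W),A)$ satisfy the same statements about reals of $V'$. So $M\vDash\LSA$, and each $z_D^{-1}[A']$ is Suslin, co-Suslin in $M$. The Wadge ranks of these sets form a subset of the largest Suslin cardinal $\kappa$ of $M$, of size at most $\omega_1$ in $V'$. Every set of reals of $M$ is in $\Hom^{V'}$. By Theorem \ref{known}(2) and (3), the ranks are bounded below $\kappa$.

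Hence there is $z\in V'$ such that $z^{-1}[A']$ is Suslin, co-Suslin in $M$ and Wadge above every $z_D^{-1}[A']$. The same statements hold of $z^{-1}[A]$ in $L(A,\bR^W)$. As $A$ is an $\LSA$ witness, $z^{-1}[A]$ is uB in $W$. For each $\rho>\delta$ it therefore has a $\rho$-complete homogeneity system, which by Lemma \ref{early} lies in some $W_\beta$ with $\alpha<\beta<\delta$. A single $\beta$ works for unboundedly many $\rho$. Then $B=z^{-1}[A]\cap W_\beta$ is as claimed.

\medskip
Let $h\subseteq\Coll(\omega,\gamma)$ be $W_\beta$-generic, and let $C\in\Hom^{V[h]}$. By Lemma \ref{transfer}, the canonical extension of $C$ to $W_\beta[h]$ is Wadge below that of $B$, so it is uB. Now $W_\beta[h]$ is a small extension of $V[h]$. By Lemma \ref{down} in $V[h]$, the set $C$ is uB in $V[h]$. This contradicts (\ref{fake}).
\end{proof}

\section{Open problems and questions}

Sargsyan and Trang \cite{ST24} ask whether $\Seal$ and $\LuB$ are equiconsistent over a proper class of Woodin cardinals. Theorem \ref{main} leaves this open only in universes where the inaccessible limits of Woodin cardinals are bounded.

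\begin{question}\label{q:pcw}
Does a proper class of Woodin cardinals refute $\LuB$?
\end{question}

Each use of Lemma \ref{chain} in our iteration collapses a Woodin cardinal, and the length of the iteration must remain regular for the reflection argument of Theorem \ref{dichotomy}. This is why we need an inaccessible limit of Woodin cardinals.

The poset of Lemma \ref{chain} need not be proper, since a spanning set need not contain a club. So our argument does not refute the restriction of $\LuB$ to proper extensions, which may be the right replacement for it.

\begin{question}
Over $\BT$, is $\Seal$ equiconsistent with the statement that every proper forcing extension has an $\LSA$ witness?
\end{question}

\end{document}
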